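# THE BOŻEJKO–SPEICHER BROWNIAN MOTION FROM PERCOLATION ON THE CUBE

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Bożejko and Speicher that weighting 2-partitions according to their number of connected components defines a generalized Brownian motion. A 2-partition describes a closed walk on the discrete cube, and its weight is, up to normalization, the probability that this walk survives site percolation. The functional in question is therefore a limit of averages of vector states. The argument covers the Fock state and the whole interpolation from the fermionic to the bosonic case.

## 1. Introduction

This note gives an elementary construction of the interpolation between bosonic and fermionic relations found by Bożejko and Speicher [BSp].

A generalized Brownian motion is a family of fields $\omega(f)$ whose moments obey a weighted pairing rule,
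$$\rho[\omega(f_1)\dots\omega(f_n)]=\sum_{\mathcal V}\mathbf t(\mathcal V)\prod_{(k,l)\in\mathcal V}\langle\bar f_k,f_l\rangle ,$$
where $\mathcal V$ ranges over the 2-partitions of $\{1,\dots,n\}$. The weight $\mathbf t$ is called *positive definite* if $\rho$ is a state. The main result of [BSp] (Theorem 5 and Corollary 2 there) is that
$$\mathbf t_q(\mathcal V)=q^{\#\mathcal V-\#B(\mathcal V)}\qquad(0\le q\le1)$$
is positive definite, $B(\mathcal V)$ being the set of connected components of $\mathcal V$. More precisely, $\rho$ is the restriction of a vacuum state on creation and annihilation operators. A change of signs extends the result to $-1\le q\le0$. The values $q=1,0,-1$ give the bosonic, free and fermionic cases.

We know of three earlier routes to this theorem.

- In [BSp] one builds a Fock space whose vectors record connectedness. One then proves that its scalar product is positive, verifies an adjointness relation, and computes the moments after a central limit reduction.
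- Guţă and Maassen [GMa1] (see also [GMa2]) work in their theory of symmetric Hilbert spaces, with a Fock space built on ordered set partitions. Positivity is then automatic, and the work lies in setting up the weighted operators and evaluating their moments.
- After computing free cumulants, one can appeal to the existence of fractional free convolution powers. This is due to Nica and Speicher [NSp], and other constructions are in [Shl, AMa].

Our proof needs no new Fock space, no kernel that has to be shown positive, and no free probability. It rests on one observation. Traverse a 2-partition with $r$ pairs and record at each moment which pairs have been begun but not finished. The resulting closed walk on a cube visits exactly $2r-\#B(\mathcal V)$ vertices besides the origin. If each such vertex is retained with probability $q$, the walk survives with probability $q^r\,\mathbf t_q(\mathcal V)$. So it suffices to delete vertices at random in the usual discrete approximation of the bosonic Fock space.

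That approximation is standard [GvW, vWa, Mey]. So is the link between percolation and the range of a walk (see, e.g., [LNW]). The idea of compressing by a projection comes from [NSp]. What we add is their combination, which we have not seen elsewhere.

Sect. 2 contains the count of vertices and Sect. 3 the construction. Together they form the complete proof for $0\le q\le1$, and they use no outside result. Sect. 4 explains the relation to free probability, and Sect. 5 treats negative $q$. The further results of [BSp] on free convolution are not our subject.

## 2. Two-partitions and walks on the cube

Let $\mathcal P_2(n)$ be the set of partitions of $\{1,\dots,n\}$ into pairs $(k,l)$ with $k<l$. It is empty for odd $n$. Two pairs *cross* if exactly one point of the one lies between the points of the other. The connected components of $\mathcal V$ under crossing are its *blocks*, and $B(\mathcal V)$ is the set of blocks. We define $\mathbf t_q$ as above, with $0^0=1$. It is multiplicative in the sense of [BSp], since inserting one 2-partition into a gap of another creates no crossing.

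Let $\mathcal H$ be a complex Hilbert space, with scalar product linear in the second argument. Let $\mathcal C$ be the free unital $*$-algebra generated by symbols $c^*(f)$, linear in $f\in\mathcal H$, and their adjoints $c(f)$. We call these generators *letters*. For two letters put
$$\gamma(c(f),c^*(g))=\langle f,g\rangle,\qquad\gamma=0\ \text{ in the three other cases.}$$
The functional to be studied is given by $\rho_q[1]=1$ and
$$\rho_q[x_1\dots x_n]=\sum_{\mathcal V\in\mathcal P_2(n)}\mathbf t_q(\mathcal V)\prod_{(k,l)\in\mathcal V}\gamma(x_k,x_l)\tag{1}$$
for letters $x_1,\dots,x_n$. If $\mathcal H$ carries a conjugation $f\mapsto\bar f$, the fields $\omega(f)=c^*(f)+c(\bar f)$ obey the pairing rule of the introduction. Our task is thus to show that $\rho_q$ is a state on $\mathcal C$.

To $\mathcal V\in\mathcal P_2(2r)$ we attach the sets
$$D_j=\{(k,l)\in\mathcal V\mid k\le j<l\}\qquad(j=0,\dots,2r).$$
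They form a walk from $\emptyset$ to $\emptyset$ on the cube of subsets of $\mathcal V$.

**Theorem 1.** *Among $D_0,\dots,D_{2r}$ there are exactly $2r-\#B(\mathcal V)$ distinct non-empty sets.*

*Proof.* Since $D_0=\emptyset$, it is enough to show that $D_j$ repeats an earlier set if and only if $j$ is the last point of a block. For $i<j$, we have $D_i=D_j$ precisely when the interval $J=\{i+1,\dots,j\}$ is a union of pairs.

If $J$ is a union of pairs, no pair inside $J$ crosses a pair outside. Hence the block through $j$ lies in $J$ and ends at $j$.

Conversely, let a block have first point $i+1$ and last point $j$. Suppose that some pair $V$ has exactly one point in $J$. Then $V$ is not in the block, and it encloses exactly one of the points $i+1$ and $j$. As $V$ crosses no pair of the block, each of these pairs has both or neither of its points enclosed by $V$. Both kinds occur, and pairs of different kinds cannot cross. This contradicts the connectedness of the block, so $J$ is a union of pairs. ◇

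**Example.** For $r=2$, call the two pairs $a$ and $b$.

| $\mathcal V$ | $D_1,D_2,D_3$ | distinct non-empty sets | $\#B(\mathcal V)$ |
|---|---|---|---|
| $\{(1,2),(3,4)\}$ | $\{a\},\emptyset,\{b\}$ | 2 | 2 |
| $\{(1,3),(2,4)\}$ | $\{a\},\{a,b\},\{b\}$ | 3 | 1 |
| $\{(1,4),(2,3)\}$ | $\{a\},\{a,b\},\{a\}$ | 2 | 2 |

## 3. A percolation model for the Brownian motion

Let $M=\mathbb C\Omega\oplus\mathcal H$, where $\Omega$ is a unit vector. To a letter $x$ we assign an operator $\hat x$ on $M$, namely $|f\rangle\langle\Omega|$ for $x=c^*(f)$ and $|\Omega\rangle\langle f|$ for $x=c(f)$. It maps each of the two summands into the other, and
$$\hat x\hat y\,\Omega=\gamma(x,y)\,\Omega.\tag{2}$$
On $M^{\otimes N}$, let $x^{(m)}$ act as $\hat x$ on the $m$-th factor, and put $\Omega_N=\Omega^{\otimes N}$. We have the orthogonal decomposition
$$M^{\otimes N}=\bigoplus_{S\subset\{1,\dots,N\}}M_S,$$
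where $M_S$ has the factor $\mathcal H$ at the places in $S$ and $\mathbb C\Omega$ elsewhere. With $\triangle$ denoting symmetric difference,
$$x^{(m)}M_S\subset M_{S\triangle\{m\}}.\tag{3}$$

Now fix $0<q\le1$. Declare the empty set *open*, and declare every other $S$ open with probability $q$, independently. Let $P$ be the orthogonal projection onto the sum of the $M_S$ with $S$ open. For each outcome,
$$\pi_N(x)=\frac1{\sqrt{qN}}\sum_{m=1}^N P\,x^{(m)}P$$
extends from letters to a unital $*$-representation of $\mathcal C$ by bounded operators. Hence
$$\varphi_N[a]=\mathbb E\,\langle\Omega_N,\pi_N(a)\Omega_N\rangle$$
is a state on $\mathcal C$, being a convex combination of finitely many vector states.

**Theorem 2.** *For $0<q\le1$ and all $a\in\mathcal C$ we have $\lim_{N\to\infty}\varphi_N[a]=\rho_q[a]$.*

*Proof.* Let $a=x_1\dots x_n$ be a product of letters. For $\mathbf m=(m_1,\dots,m_n)\in\{1,\dots,N\}^n$ put
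$$w(\mathbf m)=\langle\Omega_N,x_1^{(m_1)}\dots x_n^{(m_n)}\Omega_N\rangle,\qquad S_j=\{m_{j+1}\}\triangle\dots\triangle\{m_n\},\qquad S_n=\emptyset .$$
Apply $Px_1^{(m_1)}P\dots Px_n^{(m_n)}P$ to $\Omega_N$. By (3), the vector passes through $M_{S_n},\dots,M_{S_0}$. So the projections have no effect if all the $S_j$ are open, and they annihilate the vector otherwise. If $R(\mathbf m)$ is the number of distinct non-empty sets among the $S_j$, it follows that
$$\varphi_N[a]=(qN)^{-n/2}\sum_{\mathbf m}q^{R(\mathbf m)}\,w(\mathbf m).\tag{4}$$

We have $w(\mathbf m)=0$ unless $S_0=\emptyset$, that is, unless each value occurs in $\mathbf m$ an even number of times. This settles odd $n$, so let $n=2r$. The tuples with fewer than $r$ distinct values are $O(N^{r-1})$ in number, and $|w(\mathbf m)|\le\prod_j\|\hat x_j\|$. They therefore do not contribute to the limit.

In the remaining tuples each value occurs exactly twice. Such a tuple is a 2-partition $\mathcal V$ whose pairs carry distinct labels from $\{1,\dots,N\}$, and $S_j$ is the set of labels of $D_j$. Theorem 1 and (2) give
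$$R(\mathbf m)=2r-\#B(\mathcal V),\qquad w(\mathbf m)=\prod_{(k,l)\in\mathcal V}\gamma(x_k,x_l).\tag{5}$$
Each $\mathcal V$ has $N(N-1)\dots(N-r+1)\sim N^r$ labellings. Thus (4) converges to
$$\sum_{\mathcal V\in\mathcal P_2(2r)}q^{-r}\,q^{2r-\#B(\mathcal V)}\prod_{(k,l)\in\mathcal V}\gamma(x_k,x_l)=\rho_q[a].\qquad◇$$

**Corollary** (Bożejko–Speicher). *For $0\le q\le1$ the functional $\rho_q$ is a state on $\mathcal C$. In particular, $\mathbf t_q$ is positive definite. There are mutually adjoint operators $c(f),c^*(f)$ on a pre-Hilbert space, and a cyclic unit vector killed by all $c(f)$, whose vacuum expectations are given by (1).*

*Proof.* A pointwise limit of states is a state. This proves the first claim for $q>0$. It also covers $q=0$, because $\rho_q[a]$ is a polynomial in $q$. The operators are those of the GNS representation. The $c(f)$ kill its cyclic vector since $\rho_q[c^*(f)c(f)]=0$. ◇

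This completes the proof. The next two remarks are supplements to it.

**Remark.** The vacuum covariance includes every other positive covariance. Let $\Gamma$ be a bilinear form on a complex vector space with involution, such that $\Gamma(u^*,u)\ge0$ for all $u$. Take for $\mathcal H$ the Hilbert space defined by $\langle u,v\rangle=\Gamma(u^*,v)$. The map $u\mapsto c^*(u)+c(u^*)$ is linear and $*$-preserving, and it pulls $\gamma$ back to $\Gamma$. So (1) remains positive with $\Gamma$ in place of $\gamma$.

**Remark.** We did not need the scalar product of [BSp, Theorem 3], but percolation explains its positivity too. For $F,G\in\mathcal H^{\otimes n}$ and $A,A'\subset\{1,\dots,n-1\}$ it reads
$$\langle(F,A),(G,A')\rangle_q=\sum_\sigma\langle U_\sigma F,G\rangle\,q^{\,n-1-\#[A\cap A'\cap b(\sigma)]}.$$
Here $\sigma$ runs over the permutations of $\{1,\dots,n\}$, and $U_\sigma$ moves the $i$-th factor to place $\sigma(i)$. The set $b(\sigma)$ consists of those $k$ for which $\sigma$ preserves $\{1,\dots,n-k\}$.

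Let $q>0$ and $N=n$. Put $\eta(A,\sigma)=q^{-\#A}$ if the sets $\sigma\{1,\dots,n-k\}$ are open for all $k\in A$, and $\eta(A,\sigma)=0$ otherwise. Counting the sets involved gives
$$\mathbb E[\eta(A,\sigma)\eta(A',\tau)]=q^{-\#[A\cap A'\cap b(\tau^{-1}\sigma)]}.$$
With $T(F,A)=\sum_\sigma\eta(A,\sigma)U_\sigma F$, the form therefore equals $\frac{q^{n-1}}{n!}\,\mathbb E\langle T\,\cdot\,,T\,\cdot\,\rangle$, which is positive. The case $q=0$ follows by continuity.

## 4. Connection with free compression

Take $\mathcal H=\mathbb C$. Then $\pi_N(c(1)+c^*(1))$ is the adjacency matrix of the open part of the $N$-dimensional cube, divided by $\sqrt{qN}$. By Theorem 2, the $q$-dependent "Gaussian" law of [BSp] is the limit in moments of the expected spectral measure of this matrix at the origin.

The same law arises in free probability. Nica and Speicher [NSp] consider a projection $p$ of trace $q$ which is free from a family $(a_i)$. They show that the free cumulants of $(q^{-1}pa_ip)$ in the compressed space are $q^{-1}$ times those of $(a_i)$. The free cumulants of a Gaussian family are sums over connected 2-partitions [BSp]. Compressing Gaussian fields by $p$ and dividing by $\sqrt q$ thus produces the weight $\mathbf t_q$.

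In our model the random coordinate projection $P$ takes the place of $p$. That such projections can imitate free ones is known in other settings (see, e.g., [AFa]). Theorem 1 also has a counterpart in that theory. The blocks of $\mathcal V$ determine a non-crossing partition of $\{1,\dots,2r\}$, and our count is Kreweras' formula [Kre] for the number of classes of its complement.

The gain is that $P$ is diagonal. Its existence is evident, freeness never has to be proved, and the cumulant calculus is replaced by the single factor $q^{R(\mathbf m)}$ in (4).

## 5. Extension to negative $q$

Let $\#I(\mathcal V)$ be the number of crossings of $\mathcal V$. Following [BSp], put
$$\mathbf t_q(\mathcal V)=(-1)^{\#I(\mathcal V)}\,\mathbf t_{|q|}(\mathcal V)\qquad(-1\le q<0),$$
and define $\rho_q$ by (1). To reach these weights we insert the Jordan–Wigner signs into our model.

**Theorem 3.** *The Corollary holds for all $-1\le q\le1$.*

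*Proof.* Let $q<0$. Let $Z$ be the operator on $M$ which is $1$ on $\mathbb C\Omega$ and $-1$ on $\mathcal H$. Repeat the construction of Sect. 3 with $|q|$ in place of $q$ and with
$$x^{(m)}=Z^{\otimes(m-1)}\otimes\hat x\otimes1^{\otimes(N-m)}.$$
Adjoints, norms and (3) are unaffected. So $\varphi_N$ is again a state, and the proof of Theorem 2 changes only in the value of $w(\mathbf m)$ in (5).

Since $Z\hat x=-\hat xZ$, operators with different labels now anticommute. Reorder $x_1^{(m_1)}\dots x_{2r}^{(m_{2r})}$ so that the two members of each pair become neighbours, keeping their order, with the pairs arranged by their first points. Two pairs contribute no exchange if one precedes the other, one exchange if they cross, and two if they are nested. Moreover $x^{(m)}y^{(m)}\Omega_N=\gamma(x,y)\Omega_N$ by (2). Hence
$$w(\mathbf m)=(-1)^{\#I(\mathcal V)}\prod_{(k,l)\in\mathcal V}\gamma(x_k,x_l).$$
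Thus $\varphi_N\to\rho_q$ pointwise, and we conclude as in the Corollary. ◇
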